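\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vk}{\varkappa}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Inverse scattering at two energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on $\R^3$ with real potentials that are smooth and rapidly decreasing at infinity. We prove that such a potential decays exponentially if and only if its scattering amplitude is real analytic in the angles at two different energies. Consequently, the S-matrix at any two energies determines a compactly supported or exponentially decreasing potential within the whole class. In particular, a nonzero real Schwartz potential is transparent at no more than one energy. These statements fail in the Born approximation and for complex potentials.
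\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $H=-\Delta+V$ act in $L^2(\R^3)$. The potential $V$ is real and lies in one of the classes
\begin{align*}
\cV&=\big\{V\in L^\infty_{real}(\R^3):\ V \text{ equals a Schwartz function outside some ball}\big\},\\
\cE&=\big\{V\in L^\infty_{real}(\R^3):\ e^{a|x|}V\in L^\infty(\R^3)\text{ for some } a>0\big\}.
\end{align*}
For $k>0$ and $\omega\in\Sp$ the equation $Hu=k^2u$ has a unique scattering solution
$$
u=e^{ik\omega\cdot x}+f(k,\hat x,\omega)\frac{e^{ik|x|}}{|x|}+o(|x|^{-1}),\qquad \hat x=\frac{x}{|x|},\quad |x|\to\infty .
$$
The function $f$ is the scattering amplitude. The S-matrix $S(k)=S(k,V)$ is the unitary operator in $L^2(\Sp)$ such that $S(k)-I$ has the kernel $\frac{ik}{2\pi}f(k,\theta,\omega)$. The potential is called \emph{transparent} at the energy $k^2$ if $S(k)=I$.

Measurements give the S-matrix only at separate energies. On the half line Korotyaev \cite{K20} proved that its values at a sequence $r_n$ with $|r_n-\frac{\pi n}2|<\frac\pi8$ determine the potential; see also Horv\'ath \cite{H05}. There both potentials under comparison are assumed to vanish outside $[0,1]$. The data cannot confirm this assumption, and without it no discrete set of energies is enough (Example 1 below).

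In $\R^3$ an unbounded sequence of energies suffices, by Faddeev \cite{F56}. Novikov proved that one energy suffices if both potentials have compact support \cite{N88} or belong to $\cE$ \cite{N94}; see also \cite{UV02}. Again some a priori information is needed. There are transparent potentials in $\R^3$ that decay like $|x|^{-3/2}$, see \cite{S66}, \cite{CS89}, and Grinevich and Novikov \cite{GN95} found real transparent Schwartz potentials in the plane. Other uniqueness theorems at one energy assume that the potentials agree at infinity \cite{W91}, or that both have analytic tails \cite{VW04}, \cite{DN16}. For general rapidly decreasing potentials and bounded energies, the closest result known to us is in \cite[Sect.~5]{GN95}: a real potential that is transparent on a whole interval of energies is zero.

We ask whether finitely many energies can replace the a priori assumption at infinity. The answer is that any two energies can.

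\subsection{Main results}
Our first result reads the decay of the potential from the data.

\begin{theorem}\label{T1}
Let $V\in\cV$ and $0<k_1<k_2$. The following are equivalent:

i) $V\in\cE$;

ii) the functions $f(k_1,\cdot,\cdot)$ and $f(k_2,\cdot,\cdot)$ are real analytic on $\Sp\times\Sp$.
\end{theorem}

It gives the following uniqueness theorem.

\begin{theorem}\label{T2}
i) Let $V_1\in\cE$ and $V_2\in\cV$. If $S(k,V_1)=S(k,V_2)$ for two different values of $k>0$, then $V_1=V_2$.

ii) A nonzero potential $V\in\cV$ is transparent at no more than one energy.
\end{theorem}

{\bf Remarks.} 1) The two energies are arbitrary. The potentials need not be small or symmetric, and they may have bound states. The existence of rapidly decreasing potentials in $\R^3$ that are transparent at one energy is posed as a problem in \cite{GN24}. We do not address it here.

2) One of the two potentials in Theorem \ref{T2} belongs to $\cE$. We do not prove that two energies distinguish two arbitrary elements of $\cV$.

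3) Weder and Yafaev \cite{WY05} consider smooth potentials that are asymptotic sums of homogeneous terms of orders less than $-1$. They recover these terms from the singularities of $f$ at one energy. In particular, all the terms vanish if $f$ is smooth. Hence Theorems \ref{T1} and \ref{T2} hold for their class in place of $\cV$.

4) The effect is nonlinear. The Born approximation at the energies $k_1^2,k_2^2$ sees $\hat V$ only in the ball $|p|\le2k_2$. We test the S-matrix on Bessel beams \cite{D87} that avoid a large ball. Their intensity does not depend on the energy, so the first Born terms at the two energies cancel exactly. The difference of the second Born terms is positive at all frequencies that the first term does not see. This bounds the tail of $V$ by a higher power of itself. Monotonicity in the frequency also underlies the known bandwidth bounds for passive cloaks, see e.g.\ \cite{CM17}.

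\medskip
{\bf Examples.} 1) On the half line take a nonzero odd real phase shift in $C_0^\infty(\R\setminus\{0\})$ that vanishes on a given discrete set. By Marchenko's theorem \cite{M86} it comes from a nonzero rapidly decreasing potential. The S-matrix of this potential equals $1$ on the given set.

2) The potential must be real. Let $V$ be a small complex Schwartz function with $\hat V$ supported in $\{p_1>2k_2\}$. Every term of the Born series for $f$ vanishes when $k\le k_2$, so $V$ is transparent at all these energies. Such potentials were studied by Loran and Mostafazadeh \cite{LM17}.

\subsection{Radial potentials and inhomogeneous media}
Let $V(x)=q(|x|)$. Then $H$ splits into the half-line operators $-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+q(r)$ with phase shifts $\delta_\ell(k,q)$, $\ell\ge0$.

\begin{corollary}\label{C1}
Let $q(|x|)\in\cV$ and $0<k_1<k_2$. Then $q$ decays exponentially if and only if the sequences $\sin\delta_\ell(k_1,q)$ and $\sin\delta_\ell(k_2,q)$ decay exponentially in $\ell$. In this case the numbers $\delta_\ell(k_j,q)$ modulo $\pi$, $\ell\ge0$, $j=1,2$, determine $q$ among all potentials in $\cV$.
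\end{corollary}

The method also applies to the acoustic equation.

\begin{corollary}\label{C2}
Theorems \ref{T1} and \ref{T2} hold for the scattering amplitude of the equation $\Delta u+k^2(1-V)u=0$. In particular, a medium with $0\ne V\in\cV$ is invisible at no more than one frequency.
\end{corollary}

In Sect.~2 we derive the theorems from an estimate for the tail of $V$. In Sect.~3 we study waves that avoid a large ball. In Sect.~4 we prove the estimate.

\section{Proof of main theorems}

\subsection{Preliminaries}
We use the notation
$$
(g,h)=\int gh\,dx,\qquad \hat g(p)=\int e^{-ip\cdot x}g\,dx,\qquad \|g\|_*=\|\langle x\rangle^4g\|_\infty,
$$
where $\langle x\rangle=(1+|x|^2)^{1/2}$. The dot product on $\C^3$ is bilinear, $z^2=z\cdot z$, and $B_r=\{|x|<r\}$. We collect the standard facts that we need.

$\bullet$ Fix $k>0$ and let $G$ be the operator with the kernel $\frac{e^{ik|x-y|}}{4\pi|x-y|}$. Then $\|Gg\|_\infty+\|g\|_1\le C\|g\|_*$. For $V\in\cV\cup\cE$ the operator $I+GV$ is invertible in $L^\infty$, see \cite{A75}. The operator $T=V(I+GV)^{-1}$ satisfies $(Tg,h)=(g,Th)$ and
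\begin{equation}\label{T}
T=V-TGV=V-VGV+VGTGV,\qquad \|Tg\|_*\le C\|Vg\|_* .
\end{equation}
Put $e_\omega=e^{ik\omega\cdot x}$ and $t(\omega,\theta)=(Te_\omega,e_\theta)=-4\pi f(k,-\theta,\omega)$. For complex measures $a,a'$ on $\Sp$ we set
$$
v_a=\int e_\omega\,da(\omega),\qquad t(a,\theta)=(Tv_a,e_\theta),\qquad t(a,a')=(Tv_a,v_{a'}),
$$
and $\|a\|$ denotes the total variation.

$\bullet$ If $t$ is real analytic, then there is $c_1>0$ with the following property. For every $J$ there is a polynomial $t_J(\omega,\theta)$ of degree $\le J$ in each variable such that
\begin{equation}\label{an}
|t-t_J|\le Ce^{-c_1J}\quad\text{on }\Sp\times\Sp .
\end{equation}

$\bullet$ For $z\in\C^d$ we have
\begin{equation}\label{sq}
|\Im\sqrt{z^2}|\le|\Im z| .
\end{equation}

$\bullet$ Let a $2\pi$-periodic function of $\psi$ be analytic and bounded by $M$ in the strip $|\Im\psi|\le b$. Then its $n$-th Fourier coefficient is at most $Me^{-b|n|}$. If the function is $g(\cos\psi)$, then $|\int_{-1}^1gP_\ell|\le C_bMe^{-b\ell}$, where $P_\ell$ is the Legendre polynomial. In particular, the Bessel functions and the spherical Bessel functions satisfy
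\begin{equation}\label{bes}
|J_N(z)|\le e^{z\sinh b-Nb},\qquad |j_\ell(z)|\le C_be^{z\sinh b-\ell b},\qquad z\ge0,\ b>0 .
\end{equation}
We also use $J_N(N)\ge cN^{-1/3}$, and $|h^{(1)}_\ell(z)|\le C$ for $z\ge\max\{\ell,1\}$, see \cite{W44}.

$\bullet$ Let $P(\theta,\omega)$ be a polynomial of degree $\le L$ in each variable. Then
\begin{equation}\label{ber}
|P(\theta,\omega)|\le e^{L(|\Im\theta|+|\Im\omega|)}\max_{\Sp\times\Sp}|P|,\qquad \theta,\omega\in\C^3,\quad\theta^2=\omega^2=1 .
\end{equation}
Indeed, such a point $\theta$ lies on a complexified great circle, at an angle $\psi$ with $\sinh|\Im\psi|=|\Im\theta|$. On this circle $P$ is a trigonometric polynomial of degree $\le L$.

$\bullet$ The Remez inequality \cite[Theorem 5.1.2]{BE95}: if a trigonometric polynomial of degree $J$ is bounded by $1$ outside a set of measure $\mu\le\pi/2$, then it is bounded by $e^{4J\mu}$ everywhere.

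\subsection{Proof of main results}
By scaling we may assume that $k_2=1$. Fix $\rho\in(0,k_1)$ with $\rho\le0.02$, and smaller than an absolute constant specified in Lemma \ref{L4}. Define the tail
$$
\ve(r)=\|V1_{\{|x|\ge r\}}\|_* .
$$
For $V\in\cV$ this function is non-increasing and decays faster than any power of $r$. Sections 3 and 4 prove the following estimate.

\begin{proposition}\label{P}
Let $V\in\cV$ satisfy ii) of Theorem \ref{T1}. There are $c_0,R_*>0$ with the following property. Let $R\ge R_*$ and $\rho R\in\N$, and let a number $\tau$ satisfy
\begin{equation}\label{H}
e^{-c_0R}\le\tau\le R^{-1/c_0},\qquad \ve(sR)\le\tau^s\quad\text{for all }s\in[\tfrac12,1].
\end{equation}
Then $\ve(R)\le\tau^{1.01}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $V\in\cE$. Then $Ve_\omega$ is an analytic function of $\omega$ in the norm $\|\cdot\|_*$ for small $|\Im\omega|$. Hence \eqref{T} shows that $t$ is real analytic for every $k>0$. This step uses no smoothness of $V$.

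Now assume ii). Choose $R_1\ge\max\{R_*,100/\rho\}$ with $\rho R_1\in\N$, so large that
$$
\ve(R_1/2)\le R_1^{-1/c_0},\qquad \beta:=\frac{\log R_1}{c_0R_1}\le c_0 .
$$
Then the inequality
\begin{equation}\label{exp}
\ve(r)\le e^{-\beta r}
\end{equation}
holds on $[R_1/2,R_1]$. Suppose that it holds on $[R_1/2,R]$, where $R\ge R_1$ and $\rho R\in\N$. The number $\tau=e^{-\beta R}$ satisfies \eqref{H}, since $(\log R)/R$ decreases. Proposition \ref{P} gives $\ve(R)\le e^{-1.01\beta R}$. Thus \eqref{exp} holds up to $1.01R\ge R+1/\rho$. By induction it holds for all $r\ge R_1/2$, and $V\in\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The amplitude of $V_1$ is real analytic, so Theorem \ref{T1} gives $V_2\in\cE$. By Novikov's theorem \cite{N94}, two potentials in $\cE$ with the same amplitude at one positive energy coincide. This proves i). Part ii) is the case $V_1=0$.
\end{proof}

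\begin{proof}[Proof of Corollary \ref{C1}]
We have
$$
f(k,\theta,\omega)=\frac1k\sum_{\ell\ge0}(2\ell+1)e^{i\delta_\ell}\sin\delta_\ell\,P_\ell(\theta\cdot\omega).
$$
This function is real analytic exactly when its coefficients decay exponentially. It remains to apply Theorems \ref{T1} and \ref{T2}.
\end{proof}

Corollary \ref{C2} is proved at the end of Sect.~4.

\section{Waves that avoid a ball}

\subsection{Conventions}
From now on $V$ is as in Proposition \ref{P}, and $R,\tau$ satisfy \eqref{H}. The constants $C,c>0$ do not depend on $R$, $\tau$, $c_0$ or on the choice of orthonormal coordinates.

A quantity is \emph{negligible} if it is bounded by $Ce^{-cR}$. We write $X\lesssim\tau^\alpha$ if for every $\eta>0$ the inequality $|X|\le\tau^{\alpha-\eta}$ holds once $c_0$ is small and $R$ is large, depending on $\eta$. By \eqref{H}, we have $CR^C\lesssim1$, and a negligible quantity is $\lesssim\tau^\alpha$ for every $\alpha$. It suffices to prove that $\ve(R)\lesssim\tau^{1.03}$.

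We often use the following implication:
\begin{equation}\label{int}
\|g\|_\infty\lesssim\tau^\alpha,\quad |g(x)|\le C_AR^{C_A}\langle x\rangle^{-A}\ \text{ for all }A
\quad\Longrightarrow\quad\|g\|_*\lesssim\tau^\alpha .
\end{equation}
To check it, use the first bound for $|x|\le\tau^{-\eta}$ and the second, with large $A$, for $|x|>\tau^{-\eta}$.

\subsection{Born terms}
In this subsection $k$ is either $k_1$ or $1$, and $\frac12\le s<s'\le1$ are fixed. The first lemma is the truncated multipole expansion, familiar from \cite{R93}.

\begin{lemma}\label{L1}
Let $g$ vanish in $B_{s'R}$. Then there is a measure $m$ on $\Sp$ such that $\|m\|\le CR^2\|g\|_*$ and
$$
|Gg-v_m|\le Ce^{-cR}\|g\|_*\quad\text{in }B_{sR}.
$$
\end{lemma}

\begin{proof}
Let $|x|\le sR$ and $|y|\ge s'R$, and let $\psi$ be the angle between $x$ and $y$. We have
$$
\frac{e^{ik|x-y|}}{4\pi|x-y|}=\frac{ik}{4\pi}\sum_{\ell\ge0}(2\ell+1)\,h^{(1)}_\ell(k|y|)\,j_\ell(k|x|)\,P_\ell(\cos\psi).
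$$
As a function of $x$, the product $i^\ell j_\ell(k|x|)P_\ell(\cos\psi)$ equals $v_a$ with $da=P_\ell(\omega\cdot\hat y)\,d\omega/4\pi$. Hence the terms with $\ell\le ks'R$ add up to a wave whose measure has norm at most $CR^2$.

For small $b>0$ and $|\Im\psi|\le b$ we have $\Re(|x|^2+|y|^2-2|x||y|\cos\psi)\ge c|y|^2$. Thus the left side is analytic in this strip. Applying \eqref{sq} to $x-y$, with $x$ rotated through a complex angle, we bound it there by $Ce^{k|x|\sinh b}$. So the $\ell$-th term is at most $C(2\ell+1)e^{ksR\sinh b-\ell b}$. If $b$ is so small that $s\sinh b<s'b$, then the terms with $\ell>ks'R$ have a negligible sum. Now multiply by $g(y)$ and integrate.
\end{proof}

We call a wave $v=v_a$ \emph{$s$-remote} if

i) $\|a\|\le1$ and $a$ annihilates all polynomials of degree less than $cR$;

ii) $v$ is negligible in $B_{s'R}$ for some fixed $s'>s$.

\begin{lemma}\label{L2}
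Let $v$ be $s$-remote and put $F(\theta)=(Vv,e_\theta)$. Then there is a measure $m$ such that $\|m\|\lesssim\tau^s$ and
\begin{equation}\label{F}
\|F-t(m,\cdot)\|_\infty\lesssim\tau^{2s}.
\end{equation}
Moreover, if $\|F\|_\infty\lesssim\tau^\alpha$ with $\alpha\le2s$, then
\begin{equation}\label{B2}
\int V|v|^2dx-(GVv,V\bar v)\lesssim\tau^{s+\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H} we have $\|Vv\|_*\lesssim\tau^s$. Apply Lemma \ref{L1} to $g=Vv1_{\{|x|\ge s'R\}}$. The rest of $Vv$ is negligible, so
$$
GVv=v_m+d,\qquad \|m\|+\|d\|_\infty\lesssim\tau^s,
$$
and $d$ is negligible in $B_{sR}$. Therefore
$$
\|Td\|_*\le C\|Vd\|_*\lesssim\tau^{2s}.
$$
By \eqref{T} we have $Tv=Vv-Tv_m-Td$. We pair this identity with $e_\theta$. The function $(Tv,e_\theta)=t(a,\theta)$ is negligible by \eqref{an} and i). This gives \eqref{F}.

The wave $\bar v$ is also $s$-remote, and we write $GV\bar v=v_{m'}+d'$ in the same way. By \eqref{T} and the symmetry of $T$,
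$$
(Tv,\bar v)=\int V|v|^2dx-(GVv,V\bar v)+t(m,m')+(v_m,Td')+(Td,GV\bar v).
$$
The left side is negligible, and the last two terms are $\lesssim\tau^{3s}$. Finally, \eqref{F} gives
$$
|t(m,m')|\le\|m'\|\,\|t(m,\cdot)\|_\infty\lesssim\tau^{s+\alpha}.\qedhere
$$
\end{proof}

\subsection{Polynomial approximation of $\hat V$}
In this subsection $k=1$ and $L=\lfloor0.55R\rfloor$. The term $t(m,\cdot)$ in \eqref{F} describes waves that the tail of $V$ sends to the origin and that are scattered there. It vanishes if $V$ is transparent. We show that it is small in general.

\begin{lemma}\label{L3}
Let $\ell>L$ and $\zeta=e+ie'$, where $e,e'\in\Sp$ are orthogonal. Put
$$
v(x)=\frac1{4\pi}\int_{\Sp}(\zeta\cdot\omega)^\ell e^{i\omega\cdot x}d\omega=i^\ell j_\ell(|x|)(\zeta\cdot\hat x)^\ell .
$$
Then $F(\theta)=(Vv,e_\theta)$ satisfies $\|F\|_\infty\lesssim\tau^{1.08}$, uniformly in $\ell$ and $\zeta$.
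\end{lemma}

\begin{proof}
By \eqref{bes} the wave $v$ is $0.54$-remote, with $s'=0.545$. Let $J=\lceil2c_1^{-1}\log(1/\tau)\rceil$. By \eqref{F} and \eqref{an} there is a polynomial $Q$ of degree $\le J$ such that
\begin{equation}\label{Q}
\|F-Q\|_\infty\lesssim\tau^{1.08}.
\end{equation}
We estimate $Q$ by means of the smoothing operator
$$
(KF)(\nu)=\frac1{4\pi}\int_{\Sp}e^{R(\nu\cdot\theta-1)}F(\theta)\,d\theta=(Vv,u_\nu),\qquad
u_\nu(x)=e^{-R}\,\frac{\sinh Z}{Z},
$$
where $Z^2=(R\nu+ix)^2$. Note that $|u_\nu|\le e^{|\Re Z|-R}\le1$.

\emph{Step 1: $KF$ is negligible away from one great circle.} Let $\psi$ be the angle between $x$ and $\nu$. Then
$$
|Z^2|^2=(R^2+|x|^2)^2-4R^2|x|^2\sin^2\psi,
$$
and hence
$$
(\Re Z)^2=\frac{|Z^2|+R^2-|x|^2}2\le R^2-\frac{R^2|x|^2\sin^2\psi}{R^2+|x|^2}.
$$
Fix a small $\delta>0$. It follows that $u_\nu$ is negligible where $|x|\ge R/2$ and $\sin\psi\ge\delta$.

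Let $n=e\times e'$. Since $|\zeta\cdot\hat x|^2=1-(n\cdot\hat x)^2$, the wave $v$ is negligible where $|n\cdot\hat x|\ge\delta$. It is also negligible in $B_{R/2}$. If $|n\cdot\nu|\ge3\delta$, then $\sin\psi<\delta$ implies $|n\cdot\hat x|\ge\delta$. For such $\nu$ the product $vu_\nu$ is therefore negligible everywhere, and so is $(KF)(\nu)$.

\emph{Step 2: extension to the whole sphere.} The function $KQ$ is a polynomial of degree $\le J$. By Step 1 and \eqref{Q} it is $\lesssim\tau^{1.08}$ where $|n\cdot\nu|\ge3\delta$. On each great circle through $n$ the remaining set has measure at most $20\delta$. The Remez inequality gives
$$
\|KQ\|_\infty\lesssim\tau^{1.08-160\delta/c_1}.
$$
Since $\delta$ is arbitrary, $\|KQ\|_\infty\lesssim\tau^{1.08}$.

\emph{Step 3: inversion of $K$.} On spherical harmonics of degree $j$ the operator $K$ is multiplication by $\mu_j=e^{-R}\sqrt{\pi/2R}\,I_{j+1/2}(R)$. These numbers are positive and decrease in $j$. They satisfy $\mu_0\ge c/R$ and
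$$
\mu_j=\mu_{j+2}+\frac{2j+3}R\,\mu_{j+1}\le e^{(2j+3)/R}\mu_{j+1}.
$$
Hence $\mu_j\ge cR^{-1}e^{-(J+1)^2/R}$ for $j\le J$. By \eqref{H} we have $(J+1)^2/R\le Cc_0\log(1/\tau)$ and $J\le CR$. Therefore
$$
\|Q\|_\infty\le CR^2\tau^{-Cc_0}\|KQ\|_\infty\lesssim\tau^{1.08}.
$$
Together with \eqref{Q} this proves the lemma.
\end{proof}

\begin{proposition}\label{P2}
There is a polynomial $P(\theta,\omega)$ of degree $\le L$ in each variable such that
\begin{equation}\label{app}
\hat V(\theta-\omega)-P(\theta,\omega)\lesssim\tau^{1.08}\quad\text{uniformly on }\Sp\times\Sp .
\end{equation}
In particular, $|P|\le C$ on $\Sp\times\Sp$.
\end{proposition}

\begin{proof}
Put $\Gamma(\theta,\omega)=\hat V(\theta-\omega)$, and let $\Gamma_\ell$ be its spherical harmonic component of degree $\ell$ in $\omega$. Lemma \ref{L3} says that
$$
\int_{\Sp}\Gamma(\theta,\omega)(\zeta\cdot\omega)^\ell\,d\omega\lesssim\tau^{1.08},\qquad \ell>L .
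$$
The functions $(\zeta\cdot\omega)^\ell$ form an orbit of $SO(3)$ in the irreducible space of harmonics of degree $\ell$. Their squared $L^2$ norm is at least $c\ell^{-1/2}$. Schur's orthogonality relations give $\ell^{-2}\|\Gamma_\ell\|_\infty\lesssim\tau^{1.08}$ for $\ell>L$.

Since $\hat V$ is smooth, we also have $\|\Gamma_\ell\|_\infty\le C_A\ell^{-A}$ for all $A$. We use the first bound for $\ell\le\tau^{-\eta}$ and the second for larger $\ell$. This gives
$$
\|(I-\Pi_\omega)\Gamma\|_\infty\lesssim\tau^{1.08},
$$
where $\Pi_\omega$ is the projection onto the degrees $\le L$ in $\omega$. The same bound holds with $\Pi_\theta$, because $\Gamma(\theta,\omega)=\Gamma(-\omega,-\theta)$. The norm of $\Pi_\omega$ in $L^\infty$ is at most $CL^2$. Thus $P=\Pi_\omega\Pi_\theta\Gamma$ satisfies \eqref{app}.
\end{proof}

\section{Bessel beams}

\subsection{Low frequencies}
Choose any orthonormal coordinates in $\R^3$. Put $N=\rho R$ and $\mathbf e_\vp=(\cos\vp,\sin\vp,0)$, and define
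\begin{equation}\label{phi}
\phi(x)=\frac1{2\pi}\int_0^{2\pi}e^{iN\vp+i\rho\,\mathbf e_\vp\cdot x}d\vp,\qquad
|\phi(x)|=\Big|J_N\Big(\rho\sqrt{x_1^2+x_2^2}\Big)\Big| .
\end{equation}
All derivatives of $\phi$ are bounded by $1$. By \eqref{bes}, $\phi$ is negligible in $B_{0.99R}$. Let $w=V\phi$, so that
\begin{equation}\label{w}
\hat w(\xi)=\frac1{2\pi}\int_0^{2\pi}\hat V(\xi-\rho\,\mathbf e_\vp)\,e^{iN\vp}d\vp .
\end{equation}
Let $\vk_j=(k_j^2-\rho^2)^{1/2}$ and $\mathbf n=(0,0,1)$. Define
$$
\Omega=\big\{\xi\in\R^3:\ \xi^2-\rho^2\le2\vk_2|\xi_3|\big\}.
$$
This set is the union of the two balls $|\xi\pm\vk_2\mathbf n|\le1$.

\begin{lemma}\label{L4}
If $\rho$ is smaller than an absolute constant, then $\sup_\Omega|\hat w|\lesssim\tau^{1.08}$.
\end{lemma}

\begin{proof}
In both cases below we write a vector $p$ as $\theta-\omega$, where
\begin{equation}\label{par}
\theta=\lambda n+\frac p2,\qquad\omega=\lambda n-\frac p2,\qquad
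\lambda^2=1-\frac{p^2}4,\qquad n^2=1,\quad n\cdot p=0 .
\end{equation}
Then $\theta^2=\omega^2=1$. We replace $\hat V(p)$ by $P(\theta,\omega)$ and move the contour of integration.

\emph{Case 1: $|\xi|\le3/2$.} Define an entire function $\chi$ and a function $U$ by
$$
\chi(p)=\Big(\frac R{2\pi}\Big)^{3/2}\int_{|y|\le1.55}e^{-R(p-y)^2/2}dy,\qquad \hat U=\chi\hat V .
$$
For real $p$ the function $1-\chi$ is negligible when $|p|\le1.52$. The function $\chi$ and its integral are negligible on $\{|p|\ge1.6\}$. For complex $p$ we have $|\chi(p)|\le e^{R|\Im p|^2/2}\chi(\Re p)$. Moreover, $U$ is the convolution of $V$ with a function bounded by $Ce^{-|x|^2/2R}$. Hence $|U(x)|\le C_AR^{A/2}\langle x\rangle^{-A}$ for all $A\ge0$. We claim that
\begin{equation}\label{U}
U(x)\lesssim\tau^{1.08}\qquad\text{for }|x|\ge0.95R .
\end{equation}

Write $p=p'+\mu\hat x$ with $p'\perp x$. Up to a negligible error,
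$$
U(x)=(2\pi)^{-3}\int_{|p|\le1.6}\chi(p)\hat V(p)e^{i\mu|x|}\,d\mu\,dp' .
$$
For fixed $p'$ take a real unit vector $n$ orthogonal to $p'$ and $x$, and use \eqref{par} with $\lambda>0$. By \eqref{app} we may replace $\hat V(p)$ by $P(\theta,\omega)$, with an error $\lesssim\tau^{1.08}$.

Now replace the $\mu$-interval by the other three sides of the rectangle of height $1/30$ above it. At the height $b$ in this rectangle we have $\Re\lambda\ge0.6$, and
$$
|\Im\lambda|=\frac{|\Re\mu|\,b}{4\Re\lambda}\le\frac23\,b,\qquad |\Im\theta|=|\Im\omega|\le\frac56\,b .
$$
By \eqref{ber} the integrand is at most
$$
C\chi(\Re p)\exp\Big(-0.95Rb+\frac53Lb+\frac{Rb^2}2\Big)\le C\chi(\Re p)\exp\Big(-\frac{Rb}{30}+\frac{Rb^2}2\Big).
$$
On the top side the exponential factor is negligible. On the vertical sides it is at most $1$, and $\chi(\Re p)$ is negligible. This proves \eqref{U}.

The function $\phi$ is negligible in $B_{0.95R}$, so \eqref{U} and \eqref{int} give $\|U\phi\|_1\lesssim\tau^{1.08}$. By \eqref{w}, the difference $\hat w(\xi)-\widehat{U\phi}(\xi)$ is negligible for $|\xi|\le3/2$. This settles Case 1.

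\emph{Case 2: $\xi\in\Omega$ and $|\xi|\ge3/2$.} Note that $|\xi|\le2$. For a suitable sign the vector $\sigma=\xi\pm\vk_2\mathbf n$ satisfies $|\sigma|\le1$. Put $z=\rho\,\mathbf e_\vp\pm\vk_2\mathbf n$, with the same sign, and let $|\Im\vp|\le b=0.1$. Then
$$
z^2=1,\qquad p:=\xi-\rho\,\mathbf e_\vp=\sigma-z,\qquad|\Im p|=|\Im z|\le\rho\sinh b .
$$
The number $\lambda$ from \eqref{par} satisfies
$$
4\lambda^2=(\sigma+z)^2+2(1-\sigma^2).
$$
Thus $\lambda$ is real for real $\vp$. Applying \eqref{sq} in $\C^4$, we obtain for both values of $\lambda$
$$
|\Im\lambda|\le\tfrac12|\Im p|,\qquad |\lambda|^2\le1-\tfrac14\xi^2+O(\rho).
$$

Take a real unit vector $e\perp\xi$ and put $n=p\times e/\sqrt{(p\times e)^2}$. This function is analytic in $p$ near $\xi$ and is real for real $p$. Its derivative at $p=\xi$ has norm $1/|\xi|$. Hence
$$
|\Im n|\le\big(|\xi|^{-1}+O(\rho)\big)|\Im p|,\qquad |\Re n|=1+O(\rho).
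$$
The vectors $\Re n$ and $\Im n$ are orthogonal, since $n^2=1$. Therefore
$$
|\Im(\lambda n)|^2=(\Im\lambda)^2|\Re n|^2+(\Re\lambda)^2|\Im n|^2\le\big(|\xi|^{-2}+O(\rho)\big)|\Im p|^2,
$$
and
$$
|\Im\theta|+|\Im\omega|\le\big(4|\Im(\lambda n)|^2+|\Im p|^2\big)^{1/2}\le\Big(\frac53+O(\rho)\Big)\rho\sinh b .
$$

Let $\Phi(\vp)$ be the mean of $P(\theta,\omega)$ over the two signs of $\lambda$. It is a polynomial in $p$, $n$ and $\lambda^2$. So it is periodic and analytic in the strip $|\Im\vp|\le b$. For real $\vp$, \eqref{app} gives $\hat V(p)-\Phi(\vp)\lesssim\tau^{1.08}$. By \eqref{ber},
$$
\Big|\int_0^{2\pi}\Phi(\vp)e^{iN\vp}d\vp\Big|\le C\exp\Big(\rho R\Big[0.55\Big(\frac53+O(\rho)\Big)\sinh b-b\Big]\Big).
$$
Since $0.55\cdot\frac53\sinh b<0.92\,b$, the right side is negligible for small $\rho$. Formula \eqref{w} completes the proof.
\end{proof}

\subsection{Comparison of two energies}

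\begin{proof}[Proof of Proposition \ref{P}]
Consider the four Bessel beams
$$
v_j^\pm=e^{\pm i\vk_jx_3}\phi,\qquad j=1,2 .
$$
By \eqref{phi}, $v_j^\pm=v_a$ at the wave number $k_j$, where $a$ is the measure $e^{iN\vp}d\vp/2\pi$ on the circle $k_j\omega=\rho\,\mathbf e_\vp\pm\vk_j\mathbf n$. This measure annihilates the polynomials of degree less than $N=\rho R$. Hence the beams are $0.98$-remote. All four have the same intensity $|\phi|^2$. Put
$$
D_j^\pm(\xi)=|\xi\pm\vk_j\mathbf n|^2-k_j^2=\xi^2-\rho^2\pm2\vk_j\xi_3 .
$$

For $v=v_j^\pm$, the values of the function $F$ from Lemma \ref{L2} are the values of $\hat w$ on the sphere $D_j^\pm=0$. This sphere lies in $\Omega$, so Lemma \ref{L4} gives $\|F\|_\infty\lesssim\tau^{1.08}$. We apply \eqref{B2} with $s=0.98$ and $\alpha=1.08$, pass to Fourier transforms and take the real part. This gives
\begin{equation}\label{main}
\int V|\phi|^2dx-\frac1{(2\pi)^3}\,\mathrm{p.v.}\!\int\frac{|\hat w(\xi)|^2}{D_j^\pm(\xi)}\,d\xi\lesssim\tau^{2.06}.
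\end{equation}
The first term is the same for all four beams. Therefore
\begin{equation}\label{diff}
\sum_\pm\mathrm{p.v.}\!\int|\hat w|^2\Big(\frac1{D_2^\pm}-\frac1{D_1^\pm}\Big)d\xi\lesssim\tau^{2.06}.
\end{equation}

The functions $\hat w$ and $\nabla\hat w$ are bounded by a constant. So removing the layer $|D_j^\pm|<\tau^3$ from the corresponding integral changes it by $O(\tau^3)$. Let
$$
\Omega'=\big\{\xi:\ \xi^2-\rho^2\le2\vk_2|\xi_3|+\tau^3\big\}.
$$
This set contains all four layers and lies within the distance $\tau^3$ of $\Omega$. By Lemma \ref{L4} we have $\hat w\lesssim\tau^{1.08}$ on $\Omega'$. The integral of $1/|D_j^\pm|$ over $\Omega'$ without the layer is $O(\log(1/\tau))$. Hence the contribution of $\Omega'$ to \eqref{diff} is $\lesssim\tau^{2.16}$.

Outside $\Omega'$ put $\Lambda=\xi^2-\rho^2$, so that $\Lambda>2\vk_2|\xi_3|$. There
\begin{equation}\label{pos}
\begin{aligned}
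\sum_\pm\Big(\frac1{D_2^\pm}-\frac1{D_1^\pm}\Big)
&=\frac{2\Lambda}{\Lambda^2-4\vk_2^2\xi_3^2}-\frac{2\Lambda}{\Lambda^2-4\vk_1^2\xi_3^2}\\
&\ge\frac{8(k_2^2-k_1^2)\,\xi_3^2}{\Lambda^3}\ge c\,\frac{\xi_3^2}{\langle\xi\rangle^6}.
\end{aligned}
\end{equation}
Combining this with \eqref{diff} and with the bound for $\hat w$ on $\Omega'$, we obtain
\begin{equation}\label{neg}
\big\|\xi_3\langle\xi\rangle^{-3}\hat w\big\|_{L^2(\R^3)}\lesssim\tau^{1.03}.
\end{equation}

It remains to turn \eqref{neg} into a pointwise bound. Let $V_0$ be a Schwartz function equal to $V$ outside a fixed ball, and put $w_0=V_0\phi$. The difference $w-w_0$ is negligible in $L^2$, so \eqref{neg} holds for $w_0$. The functions $w_0$ form a bounded set in the Schwartz space. We use \eqref{neg} for $|\xi|\le\tau^{-\eta}$ and the Schwartz bounds for larger $\xi$. This gives
$$
\|\partial_3w_0\|_\infty\le\int|\xi_3\hat w_0|\,d\xi\lesssim\tau^{1.03}.
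$$
By \eqref{int} we have $\|\partial_3w_0\|_*\lesssim\tau^{1.03}$. Integration in $x_3$ yields $\|w_0\|_\infty\lesssim\tau^{1.03}$.

These bounds are uniform in the choice of coordinates. Given $x$ with $|x|\ge R$, choose the coordinates so that $x_1^2+x_2^2=R^2$. Then $|\phi(x)|=J_N(N)\ge cN^{-1/3}$, and hence $V(x)\lesssim\tau^{1.03}$. A last application of \eqref{int} gives $\ve(R)\lesssim\tau^{1.03}$. Thus $\ve(R)\le\tau^{1.01}$ if $c_0$ is small and $R$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
At the wave number $k_j$ the acoustic equation is the Schr\"odinger equation with the potential $k_j^2V$. We again scale so that $k_2=1$. Lemma \ref{L2} concerns one wave number at a time and applies to $k_j^2V$. Lemma \ref{L3}, Proposition \ref{P2} and Lemma \ref{L4} use only $k_2=1$ and are unchanged.

In \eqref{main} the second term acquires the factor $k_j^2$. So $1/D_1^\pm$ is replaced by $k_1^2/D_1^\pm$ in \eqref{diff}. Outside $\Omega'$ we have $D_1^\pm>0$, and $k_1<1$. Hence the lower bound \eqref{pos} remains true. The rest of the proof of Proposition \ref{P}, and the proofs of Theorems \ref{T1} and \ref{T2}, are the same.
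\end{proof}

\end{document}
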